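\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Regular factorizations without dilations]
{Joint invariant subspaces and regular factorizations without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T:=[T_1,\ldots,T_n]$, $1\le n\le\infty$, be a completely
non-coisometric row contraction. We give a short, self-contained proof of
Popescu's theorem that the joint invariant subspaces of $T$ correspond to
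the regular factorizations of its characteristic function, including the
functional model for these subspaces. The two factors come from cutting one
unitary matrix in two, and regularity follows from the injectivity of the
Poisson kernel. No isometric dilation, Wold decomposition, or previously
constructed model is used.

We also recover the uniqueness of the factorization, the characteristic
functions of the diagonal blocks of $T$, and the criterion for the existence
of a non-trivial joint invariant subspace.
\end{abstract}

\maketitle

\section{Introduction}

For a single completely non-unitary contraction, Sz.-Nagy and Foia\c s
described the invariant subspaces by means of the regular factorizations of
the characteristic function (see \cite{SzF64} and
\cite[Chapter VII]{SzF-book}). Popescu \cite{Po-charact} defined the
characteristic function of a {\it row contraction}, that is, of an $n$-tuple
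$T:=[T_1,\ldots,T_n]$ of operators on a Hilbert space $\cH$ with
$$
T_1T_1^*+\cdots+T_nT_n^*\le I.
$$
In \cite[Theorem 3.2]{Po-inv} he obtained the corresponding description of
the joint invariant subspaces of a completely non-coisometric (c.n.c.) row
contraction, together with a functional model for them. Our purpose is to
give a simpler proof of that theorem.

The proof in \cite{Po-inv} takes place in the minimal isometric dilation of
$T$ and relies on its known geometric structure. It compares two Wold
decompositions, passes to the Fourier representations of three shifts,
identifies three residual spaces with defect spaces, and then follows the
subspaces through all these identifications. The recent extension to chains
of subspaces by Haria and Maurya \cite{HM1} also starts from the dilation and
its Wold decompositions. We know of no other proof for row contractions.
Haria, Maji, and Sarkar \cite{HMS} factored the characteristic function of a
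triangular row contraction by a matrix computation, but that computation does
not yield regularity (see \cite{HM2}).

We work instead with one unitary operator
$U:\cH\oplus\cE\to\cH^{(n)}\oplus\cE_*$. The Poisson kernel $K$ and the
characteristic function $\Theta$ form the only solution of the recursion
$$
Kh+\Theta u=y+\sum_{i=1}^n S_iKh_i,
\qquad\text{where }\ U(h\oplus u)=(h_i)\oplus y,
$$
and $T$ is c.n.c. exactly when $K$ is one-to-one. An invariant subspace cuts
$U$ into two unitary operators of the same kind. Substituting the first
recursion into the second gives
$$
\Theta=\Theta_2\Theta_1\quad\text{ and }\quad K=[\,\Theta_2K_1\ \ K_2\,].
$$
The second formula identifies $K$ with the first coordinate map on the model
space of the factorization. That map is one-to-one precisely when the
factorization is regular. Thus regularity, the model for $T$, and the model
for the subspace are all read off from the same formula.

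Several of the ideas are borrowed. For $n=1$, splitting a colligation along
an invariant subspace is the method of Liv\v sic and Brodski\u\i. In that
theory a factorization is called regular when the product of the two simple
colligations is again simple (see \cite{Br} and \cite[Section 2.3]{BDF}; for
other forms of regularity see \cite{SzF74}). Colligations over the Fock space
are studied in \cite{BV} and \cite{BBF}, and they are used in \cite{BDHR} to
reprove that the characteristic function is a complete unitary invariant. The
identity $KK^*+\Theta\Theta^*=I$ is \cite[Theorem 3.2]{Po-var}. It was used
to construct functional models in \cite{Po-var2} and \cite{BES}, and Lemma
\ref{first}(ii) below is that argument. Behind it lies the passage, by the
first coordinate, from the Sz.-Nagy--Foia\c s model to the de
Branges--Rovnyak model (see \cite{dBR}, \cite{NV}). Our contribution is the
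way these tools are combined, through the recursion and the injectivity test,
to give the whole of Popescu's theorem. None of the results just quoted is
assumed.

In Section 2 we solve the recursion. In Section 3 we prove the main theorem
(see Theorem \ref{main}). Section 4, which is not needed for that proof,
recovers its complements \cite[Theorems 3.6--3.8]{Po-inv}.

\section{Preliminaries on colligations and characteristic functions}

Fix $n\in\{1,2,\ldots,\infty\}$. Subspaces are closed, and infinite sums of
operators converge strongly. The full Fock space $F^2(H_n)$ has an
orthonormal basis $\{e_\alpha\}$ indexed by the unital free semigroup
$\FF_n^+$ on $g_1,\ldots,g_n$, and the left creation operators are given by
$S_ie_\alpha:=e_{g_i\alpha}$. For a Hilbert space $\cE$ we put
$F^2_\cE:=F^2(H_n)\otimes\cE$, write $S_i$ for $S_i\otimes I_\cE$, and
identify $\cE$ with $1\otimes\cE$. Thus
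$$
F^2_\cE=\cE\oplus\bigoplus_{i=1}^nS_iF^2_\cE .
$$
A bounded operator $\Theta:F^2_\cE\to F^2_{\cE_*}$ is {\it multi-analytic}
if $\Theta S_i=S_i\Theta$ for all $i$. It is determined by its {\it symbol}
$\theta:=\Theta|_\cE$. A {\it unitary constant} is an operator $I\otimes w$
with $w$ unitary. Two multi-analytic operators {\it coincide} if one is
obtained from the other by multiplying on both sides by unitary constants.

We regard a row contraction $T$ as an operator from $\cH^{(n)}$, the direct
sum of $n$ copies of $\cH$, to $\cH$. For $\alpha=g_{i_1}\cdots g_{i_m}$ we
write $|\alpha|:=m$ and $T_\alpha:=T_{i_1}\cdots T_{i_m}$. One says that $T$
is {\it completely non-coisometric} if the space
$$
\cH_c:=\Big\{h\in\cH:\ \sum_{|\alpha|=m}\|T_\alpha^*h\|^2=\|h\|^2
\text{ for all } m\ge 1\Big\}
$$
is zero. Let $\cD_T$ and $\cD_{T^*}$ be the closures of the ranges of
$\Delta_T:=(I-T^*T)^{1/2}$ and $\Delta_{T^*}:=(I-TT^*)^{1/2}$. The
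{\it characteristic function} $\Theta_T:F^2_{\cD_T}\to F^2_{\cD_{T^*}}$ is
the multi-analytic operator with symbol
\begin{equation}\label{char}
\theta_Tu:=-Tu+\sum_{i=1}^nS_i\sum_{\alpha\in\FF_n^+}
e_\alpha\otimes\Delta_{T^*}T_\alpha^*(\Delta_Tu)_i,\qquad u\in\cD_T,
\end{equation}
where $(\,\cdot\,)_i$ is the $i$-th component in $\cH^{(n)}$.

By a {\it colligation} we mean any unitary operator
\begin{equation}\label{coll}
U=\begin{pmatrix}T^*&b\\ c&d\end{pmatrix}:
\cH\oplus\cE\to\cH^{(n)}\oplus\cE_* .
\end{equation}
Its upper left entry defines a row contraction $T$, and we say that $U$ is a
colligation {\it for} $T$.

\begin{lemma}\label{pair}
Given a colligation \eqref{coll}, there is exactly one pair $(K,\Theta)$,
with $K:\cH\to F^2_{\cE_*}$ bounded and $\Theta:F^2_\cE\to F^2_{\cE_*}$
multi-analytic, such that
\begin{equation}\label{rec}
Kh+\Theta u=y+\sum_{i=1}^nS_iKh_i
\quad\text{ whenever }\quad U(h\oplus u)=(h_i)\oplus y .
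\end{equation}
This pair satisfies
\begin{equation}\label{props}
S_i^*K=KT_i^*,\qquad \ker K=\cH_c,\qquad KK^*+\Theta\Theta^*=I .
\end{equation}
\end{lemma}

\begin{proof}
By linearity, \eqref{rec} amounts to the two equations
\begin{equation}\label{two}
Kh=ch+\sum_{i}S_iKT_i^*h,\qquad \theta u=du+\sum_iS_iK(bu)_i .
\end{equation}
Comparing coefficients, we see that the first one holds if and only if
\begin{equation}\label{K}
Kh=\sum_{\alpha}e_\alpha\otimes cT_\alpha^*h .
\end{equation}
Put $s_m:=\sum_{|\alpha|=m}\|T_\alpha^*h\|^2$, so that $s_0=\|h\|^2$. Since
$c^*c=I-TT^*$, we have $\sum_{|\alpha|=m}\|cT_\alpha^*h\|^2=s_m-s_{m+1}$.
Hence \eqref{K} defines a contraction with kernel $\cH_c$. The first equation
in \eqref{two} gives $S_i^*K=KT_i^*$, and the second determines a bounded
operator $\theta$. In particular, the pair is unique.

With $\iota:\cE_*\to F^2_{\cE_*}$ the inclusion, \eqref{two} reads
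$[\,K\ \ \theta\,]=[\,S_1K\ \cdots\ S_nK\ \ \iota\,]\,U$. Multiply each side
by its adjoint, and use $UU^*=I$ and $\iota\iota^*=I-\sum_iS_iS_i^*$. The
result is
$$
\theta\theta^*=Y-\sum_iS_iYS_i^*,\qquad\text{where }\ Y:=I-KK^* .
$$
Therefore
$\sum_{|\alpha|<m}S_\alpha\theta\theta^*S_\alpha^*
=Y-\sum_{|\alpha|=m}S_\alpha YS_\alpha^*$. This tends strongly to $Y$,
because $0\le Y\le I$ and $\sum_{|\alpha|=m}S_\alpha S_\alpha^*\to0$
strongly. Hence $\Theta(e_\alpha\otimes u):=S_\alpha\theta u$ defines a
bounded multi-analytic operator with symbol $\theta$, and $\Theta\Theta^*=Y$.
\end{proof}

We call $(K,\Theta)$ the {\it pair of} $U$. For any row contraction $T$, the
relation $T\Delta_T=\Delta_{T^*}T$ shows that the Julia operator
$$
U_T:=\begin{pmatrix}T^*&\Delta_T\\ \Delta_{T^*}&-T\end{pmatrix}:
\cH\oplus\cD_T\to\cH^{(n)}\oplus\cD_{T^*}
$$
is unitary. For this colligation \eqref{K} is the Poisson kernel of $T$, and
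the second equation in \eqref{two} is \eqref{char}. More generally, suppose
that $\Theta=(I\otimes w_*)\Theta_T(I\otimes w)$ with $w$ and $w_*$ unitary.
Then $\Theta$ is the second member of the pair of
\begin{equation}\label{U}
U:=(I\oplus w_*)\,U_T\,(I\oplus w),
\end{equation}
which is again a colligation for $T$.

\section{Regular factorizations and joint invariant subspaces}

In this section we prove the main theorem. Throughout, $P$ denotes the map
that sends a vector of a direct sum to its first coordinate.

For a contractive multi-analytic operator $\Theta:F^2_\cE\to F^2_{\cE_*}$,
put $\Delta_\Theta:=(I-\Theta^*\Theta)^{1/2}$ and
$\cR_\Theta:=\overline{\ran\Delta_\Theta}$, and consider the isometry
$$
J_\Theta:F^2_\cE\to F^2_{\cE_*}\oplus\cR_\Theta,\qquad
J_\Theta f:=\Theta f\oplus\Delta_\Theta f .
$$
Since $S_j^*\Delta_\Theta^2S_i=\delta_{ij}\Delta_\Theta^2$, the formula
$C_i\Delta_\Theta f:=\Delta_\Theta S_if$ defines isometries $C_1,\ldots,C_n$
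on $\cR_\Theta$ with orthogonal ranges, and
$(S_i\oplus C_i)J_\Theta=J_\Theta S_i$.

In a {\it factorization} $\Theta=\Theta_2\Theta_1$, the factors
$\Theta_1:F^2_\cE\to F^2_\cF$ and $\Theta_2:F^2_\cF\to F^2_{\cE_*}$ are
always contractive and multi-analytic. We write $\Delta_j$, $\cR_j$, $J_j$
for the objects attached to $\Theta_j$. As in \cite{Po-inv}, the isometries
$C_i$ attached to $\Theta_1$ and $\Theta_2$ are called $E_i$ and $F_i$,
respectively. The factorization is {\it regular} if the operator
\begin{equation}\label{L}
L:F^2_\cE\to\cR_2\oplus\cR_1,\qquad Lf:=\Delta_2\Theta_1f\oplus\Delta_1f,
\end{equation}
has dense range.

The following elementary lemma supplies both the test for regularity and the
unitary equivalences.

\begin{lemma}\label{first}
Let $J:F^2_\cE\to F^2_{\cE_*}\oplus\cR$, $Jf=\Theta f\oplus Lf$, be any
isometry, where $\cR$ is a Hilbert space.
\begin{enumerate}
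\item[(i)] $P$ is one-to-one on $\ker J^*$ if and only if $L$ has dense
range.
\item[(ii)] Suppose that $L$ has dense range and that $K:\cH\to F^2_{\cE_*}$
is one-to-one, with $KK^*+\Theta\Theta^*=I$. Then there is a unique unitary
operator $\Phi:\cH\to\ker J^*$ such that $P\Phi=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $J^*(0\oplus g)=L^*g$. For (ii), put
$Q:=P|_{\ker J^*}$. Then
$$
QQ^*=P(I-JJ^*)P^*=I-\Theta\Theta^*=KK^* .
$$
Since $K$ and $Q$ are one-to-one, their adjoints have dense ranges. So
$\Phi K^*f:=Q^*f$ defines a unitary operator, and $Q\Phi=K$. It is unique
because $Q$ is one-to-one.
\end{proof}

We can now prove \cite[Theorem 3.2]{Po-inv}.

\begin{theorem}\label{main}
Let $T:=[T_1,\ldots,T_n]$ be a c.n.c. row contraction on $\cH$, and let
$\Theta:F^2_\cE\to F^2_{\cE_*}$ coincide with $\Theta_T$. To a factorization
$\Theta=\Theta_2\Theta_1$ attach the spaces
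\begin{align*}
\HH&:=[F^2_{\cE_*}\oplus\cR_2\oplus\cR_1]\ominus
\{\Theta_2\Theta_1f\oplus\Delta_2\Theta_1f\oplus\Delta_1f:\ f\in F^2_\cE\},\\
\HH_1&:=\{\Theta_2f\oplus\Delta_2f\oplus g:\ f\in F^2_\cF,\ g\in\cR_1\}\\
&\qquad\qquad\ominus
\{\Theta_2\Theta_1f\oplus\Delta_2\Theta_1f\oplus\Delta_1f:\ f\in F^2_\cE\},\\
\HH_2&:=[F^2_{\cE_*}\oplus\cR_2\oplus\{0\}]\ominus
\{\Theta_2f\oplus\Delta_2f\oplus0:\ f\in F^2_\cF\},
\end{align*}
and the row contraction $\TT:=[\TT_1,\ldots,\TT_n]$ on $\HH$ given by
$$
\TT_i^*(f\oplus\varphi\oplus\psi):=S_i^*f\oplus F_i^*\varphi\oplus E_i^*\psi .
$$
\begin{enumerate}
\item[(a)] If $\cH_1\subset\cH$ is invariant under $T_1,\ldots,T_n$ and
$\cH_2:=\cH\ominus\cH_1$, then there are a regular factorization
$\Theta=\Theta_2\Theta_1$ and a unitary operator $\Phi:\cH\to\HH$ such that
$$
\Phi T_i=\TT_i\Phi\quad(i=1,\ldots,n),\qquad
\Phi\cH_1=\HH_1,\qquad\Phi\cH_2=\HH_2 .
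$$
\item[(b)] Conversely, for every regular factorization, $\HH_1$ is invariant
under $\TT_1,\ldots,\TT_n$, we have $\HH_2=\HH\ominus\HH_1$, and there is a
unitary operator $\Phi:\cH\to\HH$ with $\Phi T_i=\TT_i\Phi$ for all $i$. In
particular, $\Phi^*\HH_1$ is invariant under $T_1,\ldots,T_n$.
\end{enumerate}
In both parts one can take for $\Phi$ the unique unitary operator with
$P\Phi=K$, where $(K,\Theta)$ is the pair of the colligation \eqref{U}.
\end{theorem}

\begin{proof}
Since $T$ is c.n.c., $K$ is one-to-one by \eqref{props}.

{\bf Part I.} We begin with an arbitrary factorization and prove (b).
Consider the isometries
$$
W:=J_2\oplus I_{\cR_1}:\ F^2_\cF\oplus\cR_1\to
F^2_{\cE_*}\oplus\cR_2\oplus\cR_1\quad\text{ and }\quad J:=WJ_1 .
$$
Then $PW=\Theta_2P$ and $Jf=\Theta f\oplus Lf$, with $L$ as in \eqref{L}. The
definitions of the three spaces say that
\begin{equation}\label{spaces}
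\begin{gathered}
\HH=\ker J^*,\qquad \HH_1=\ran W\ominus\ran J=W(\ker J_1^*),\\
\HH_2=\ker J_2^*\oplus\{0\}=\ker W^* .
\end{gathered}
\end{equation}
Hence $\HH=\HH_1\oplus\HH_2$. The isometries $V_i:=S_i\oplus F_i\oplus E_i$
have orthogonal ranges and satisfy $V_iW=W(S_i\oplus E_i)$ and $V_iJ=JS_i$.
So each $V_i^*$ leaves $\ker J^*$ and $\ker W^*$ invariant. Therefore
$\TT_i^*=V_i^*|_\HH$ does define a row contraction on $\HH$, and $\HH_1$ is
invariant under each $\TT_i$.

If the factorization is regular, Lemma \ref{first} gives a unique unitary
operator $\Phi:\cH\to\HH$ with $P\Phi=K$. By \eqref{props},
$$
P\,\TT_i^*\Phi=S_i^*K=KT_i^*=P\,\Phi T_i^* .
$$
As $P$ is one-to-one on $\HH$, we get $\TT_i^*\Phi=\Phi T_i^*$, and so
$\Phi T_i=\TT_i\Phi$. This proves (b).

{\bf Part II.} Now let $\cH_1$ be a joint invariant subspace. We cut $U$ in
two. The upper left entry of $U^*$ is $T$, so invariance means that
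$U^*\cH_1^{(n)}\subset\cH_1\oplus\cE$. We may therefore define
$$
\cF:=U(\cH_1\oplus\cE)\ominus\cH_1^{(n)} .
$$
Since $U$ is unitary,
$\cH^{(n)}\oplus\cE_*=\cH_1^{(n)}\oplus\cF\oplus U\cH_2$, that is,
$U\cH_2\oplus\cF=\cH_2^{(n)}\oplus\cE_*$. We thus have two colligations
\begin{equation}\label{cut}
\begin{aligned}
U_1&:\cH_1\oplus\cE\to\cH_1^{(n)}\oplus\cF,
&\quad U_1(h\oplus u)&:=U(h\oplus u),\\
U_2&:\cH_2\oplus\cF\to\cH_2^{(n)}\oplus\cE_*,
&\quad U_2(k\oplus x)&:=Uk+x .
\end{aligned}
\end{equation}
Let $(K_1,\Theta_1)$ and $(K_2,\Theta_2)$ be their pairs. By \eqref{props},
$\Theta_1$ and $\Theta_2$ are contractive. Given $h\in\cH_1$, $k\in\cH_2$,
and $u\in\cE$, write
$$
U_1(h\oplus u)=(h_i)\oplus x\quad\text{ and }\quad
U_2(k\oplus x)=(k_i)\oplus y .
$$
Then $U((h+k)\oplus u)=(h_i+k_i)\oplus y$. Using \eqref{rec} first for $U_1$
and then for $U_2$, we obtain
\begin{align*}
(\Theta_2K_1h+K_2k)+\Theta_2\Theta_1u
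&=K_2k+\Theta_2x+\sum_iS_i\Theta_2K_1h_i\\
&=y+\sum_iS_i(\Theta_2K_1h_i+K_2k_i).
\end{align*}
This is the recursion \eqref{rec} for $U$. By the uniqueness in Lemma
\ref{pair},
\begin{equation}\label{product}
\Theta=\Theta_2\Theta_1\quad\text{ and }\quad
K(h+k)=\Theta_2K_1h+K_2k .
\end{equation}

{\bf Part III.} Since $K$ is one-to-one, \eqref{product} shows that $K_1$ and
$K_2$ are one-to-one. Each $\Delta_j$ has dense range in $\cR_j$, so Lemma
\ref{first}(ii) gives unitary operators $\Phi_j:\cH_j\to\ker J_j^*$ with
$P\Phi_j=K_j$, $j=1,2$. By \eqref{spaces}, the formula
$$
\Phi(h+k):=W\Phi_1h+(\Phi_2k\oplus0),\qquad h\in\cH_1,\ k\in\cH_2,
$$
defines a unitary operator from $\cH$ onto $\HH_1\oplus\HH_2=\HH$ with
$\Phi\cH_j=\HH_j$. By \eqref{product},
$$
P\Phi(h+k)=\Theta_2K_1h+K_2k=K(h+k).
$$
Hence $P$ is one-to-one on $\HH=\ker J^*$, and the factorization is regular
by Lemma \ref{first}(i). Finally, since $P\Phi=K$, the operator $\Phi$ is the
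one found in Part I, so $\Phi T_i=\TT_i\Phi$. This proves (a).
\end{proof}

The theorem can be transferred to a model that does not depend on the
factorization. Put ${\bf H}:=\ker J_\Theta^*$ and
${\bf T}_i^*:=(S_i^*\oplus C_i^*)|_{\bf H}$. Since $L^*L=\Delta_\Theta^2$, a
regular factorization gives a unitary operator
$X:\cR_\Theta\to\cR_2\oplus\cR_1$ with $X\Delta_\Theta=L$. We set
$\Omega:=I\oplus X$ on $F^2_{\cE_*}\oplus\cR_\Theta$.

\begin{corollary}\label{model}
In the setting of Theorem \ref{main}, $T$ is unitarily equivalent to
${\bf T}$. The joint invariant subspaces of ${\bf T}$ are exactly the spaces
$\Omega^*\HH_1$ given by the regular factorizations of $\Theta$, and
${\bf H}\ominus\Omega^*\HH_1=\Omega^*\HH_2$.
\end{corollary}

\begin{proof}
By Lemma \ref{first}, there is a unique unitary operator
$\Phi_0:\cH\to{\bf H}$ with $P\Phi_0=K$. For each regular factorization we
have $\Omega J_\Theta=J$, $P\Omega=P$, and
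$\Omega(S_i\oplus C_i)=V_i\Omega$, the last because
$(F_i\oplus E_i)L=LS_i$. So $\Omega$ maps ${\bf H}$ onto $\HH$ and carries
${\bf T}$ to $\TT$, and $\Omega\Phi_0=\Phi$ by uniqueness. Now apply Theorem
\ref{main}.
\end{proof}

This is the reformulation given in \cite[Theorem 3.3]{Po-inv}. There $\Theta$
is assumed to be purely contractive (see Section 4), with
$\cR_\Theta=\overline{\Delta_\Theta(F^2_\cE\ominus\cE)}$. By
\cite{Po-charact}, every such $\Theta$ coincides with the characteristic
function of a c.n.c. row contraction. This fact serves only to compare the
two statements and is not used in our proofs.

\section{Uniqueness of the factorization and triangulations}

In this section we keep the setting of Theorem \ref{main}. We show that the
subspace $\cH_1:=\Phi^*\HH_1$ determines the regular factorization up to a
unitary constant, and then we identify the factors.

\begin{theorem}\label{unique}
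Let $\Theta=\Theta_2\Theta_1=\Theta_2'\Theta_1'$ be regular factorizations,
with intermediate spaces $\cF$, $\cF'$ and invariant subspaces $\cH_1$,
$\cH_1'$. Then $\cH_1\subset\cH_1'$ if and only if there is a contractive
multi-analytic operator $\Psi:F^2_\cF\to F^2_{\cF'}$ such that
\begin{equation}\label{Psi}
\Theta_1'=\Psi\Theta_1\quad\text{ and }\quad\Theta_2=\Theta_2'\Psi .
\end{equation}
Moreover, $\cH_1=\cH_1'$ if and only if \eqref{Psi} holds with $\Psi$ a
unitary constant.
\end{theorem}

\begin{proof}
Primes refer to the second factorization, and $P_{\cH_2}$ is the orthogonal
projection onto $\cH_2:=\cH\ominus\cH_1$. From $P\Phi=K$ and \eqref{spaces}
we get
$$
KP_{\cH_2}K^*=P(I-WW^*)P^*=I-\Theta_2\Theta_2^* .
$$
If \eqref{Psi} holds, then $\Theta_2\Theta_2^*\le\Theta_2'\Theta_2'^*$. Since
$K^*$ has dense range, it follows that $P_{\cH_2'}\le P_{\cH_2}$, that is,
$\cH_1\subset\cH_1'$. When $\Psi$ is unitary, equality holds.

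For the converse, we first show that
\begin{equation}\label{cuntz}
\cR_1=\bigoplus_iE_i\cR_1 .
\end{equation}
Let $g\in\cR_1$ be orthogonal to every $E_i\cR_1$. Then
$\langle\Delta_1g,S_if\rangle=\langle g,E_i\Delta_1f\rangle=0$ for all $i$
and $f$, so $u:=\Delta_1g$ lies in $\cE$. As $J^*(0\oplus0\oplus g)=u$, we
have $0\oplus0\oplus g=\Phi h+Ju$ for some $h\in\cH$. Taking first
coordinates gives $Kh+\Theta u=0$. The terms on the right side of \eqref{rec}
are mutually orthogonal and $K$ is one-to-one, so $U(h\oplus u)=0$. Hence
$h=0$, $u=0$, and $g=0$, which proves \eqref{cuntz}.

With the notation of Corollary \ref{model}, the isometry $G:=\Omega^*W$ has
range $\Phi_0\cH_1\oplus\ran J_\Theta$ and satisfies
$$
GJ_1=J_\Theta,\qquad PG=\Theta_2P,\qquad G(S_i\oplus E_i)=(S_i\oplus C_i)G .
$$
Suppose that $\cH_1\subset\cH_1'$. Then $G=G'Z$ for an isometry $Z$, and
$$
ZJ_1=J_1',\qquad \Theta_2P=\Theta_2'PZ,\qquad
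Z(S_i\oplus E_i)=(S_i\oplus E_i')Z .
$$
Write $PZ(f\oplus g)=\Psi f+Ng$. By the third relation, the contraction
$\Psi$ is multi-analytic and $NE_i=S_iN$. Iterating \eqref{cuntz}, we find
$\ran N\subset\bigoplus_{|\alpha|=m}S_\alpha F^2_{\cF'}$ for every $m$, so
$N=0$. Thus $PZ=\Psi P$, and the first two relations give \eqref{Psi}.

If $\cH_1=\cH_1'$, then $Z$ is unitary and, by symmetry, $PZ^{-1}=\Psi'P$ for
a contraction $\Psi'$. Then $\Psi'=\Psi^{-1}$, so $\Psi$ is unitary. It maps
$\bigoplus_iS_iF^2_\cF$ onto $\bigoplus_iS_iF^2_{\cF'}$, hence $\cF$ onto
$\cF'$, and is therefore a unitary constant.
\end{proof}

A contractive multi-analytic operator $\Theta$ is {\it purely contractive} if
$\|P_{\cE_*}\Theta u\|<\|u\|$ for all non-zero $u\in\cE$. When $\Theta$ is
the direct sum of a purely contractive operator and a unitary constant
$I\otimes w$, the former is called its {\it purely contractive part}. This is
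unambiguous, because the domain of $w$ must be
$\{u\in\cE:\|P_{\cE_*}\Theta u\|=\|u\|\}$.

\begin{theorem}\label{blocks}
Let $\Theta=\Theta_2\Theta_1$ be a regular factorization with invariant
subspace $\cH_1$, and write
$$
T_i=\begin{pmatrix}A_i&*\\0&B_i\end{pmatrix},\qquad i=1,\ldots,n,
$$
with respect to $\cH=\cH_1\oplus\cH_2$. Then $\Theta_A$ and $\Theta_B$
coincide with the purely contractive parts of $\Theta_1$ and $\Theta_2$,
respectively. Moreover, for $j=1,2$, we have $\cH_j=\{0\}$ if and only if
$\Theta_j$ is a unitary constant.
\end{theorem}

\begin{proof}
By Theorem \ref{unique}, we may assume that the factors come from the
colligations \eqref{cut}, which are colligations for $A$ and $B$,
respectively. Write
$U_1=\left(\begin{smallmatrix}A^*&b\\c&d\end{smallmatrix}\right)$. Unitarity
gives
$$
bb^*=\Delta_A^2,\qquad c^*c=\Delta_{A^*}^2,\qquad db^*=-cA .
$$
So $b^*=\tau\Delta_A$ and $c=\tau_*\Delta_{A^*}$ for some isometries
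$\tau:\cD_A\to\cE$ and $\tau_*:\cD_{A^*}\to\cF$, and
$d\tau\Delta_A=-\tau_*\Delta_{A^*}A=-\tau_*A\Delta_A$. In other words,
$$
U_1(I\oplus\tau)=(I\oplus\tau_*)U_A .
$$
Since $U_1$ and $U_A$ are unitary, $U_1$ restricts to a unitary operator
$w:\cE\ominus\ran\tau\to\cF\ominus\ran\tau_*$. By \eqref{two} and \eqref{K},
$\Theta_1$ coincides with $\Theta_A\oplus(I\otimes w)$. Here $\Theta_A$ is
purely contractive, because $\|Au\|^2=\|u\|^2-\|\Delta_Au\|^2<\|u\|^2$ for
non-zero $u\in\cD_A$. The same argument applies to $U_2$ and $B$.

If $\cH_j=\{0\}$, then $\Theta_j=I\otimes U_j$ by \eqref{rec}. If $\Theta_j$
is a unitary constant, then $K_jK_j^*=I-\Theta_j\Theta_j^*=0$. As $K_j$ is
one-to-one, this forces $\cH_j=\{0\}$.
\end{proof}

Theorems \ref{main} and \ref{blocks} together give the following criterion.

\begin{corollary}
A c.n.c. row contraction $T$ on $\cH$ has a joint invariant subspace other
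than $\{0\}$ and $\cH$ if and only if $\Theta_T$ has a regular factorization
in which neither factor is a unitary constant.
\end{corollary}

\end{document}
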